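\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cH{{\mathcal H}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Berge{\textup{Berge-}}

\title{The Tur\'an number of Berge cliques and dense graphs in large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Berge copy of a graph $F$ arises by extending the edges of $F$ to distinct hyperedges. If $r\ge |V(F)|$, then an $r$-uniform $n$-vertex hypergraph without a Berge copy of $F$ has $O(n^2)$ hyperedges. Gy\H ori found the coefficient of $n^2$ for the triangle in 2006. For larger cliques the problem has remained open.

We prove that for every $k\ge 4$, the largest $k$-uniform Berge-$K_k$-free hypergraph has $\frac{k(k-3)}{2(k-1)^2}n^2+o(n^2)$ hyperedges. In uniformity $r\ge k$, we show that the maximum is $\binom k2\binom n2/\binom r2$ up to a factor tending to 1 as $k\to\infty$, if and only if $\log r=o(k)$. More generally, we obtain the asymptotic formula $|E(F)|\binom n2/\binom r2$ for all graphs $F$ without sparse cuts and large independent sets. In particular, it holds for almost all graphs on $k$ vertices, in every uniformity from $k$ to $2^{o(k/\log k)}$.
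\end{abstract}

\section{Introduction}

Let $F$ be a graph. A hypergraph is a \textit{Berge copy} of $F$, or a Berge-$F$, if its hyperedges can be put in bijection with the edges of a copy of $F$ so that every hyperedge contains the corresponding edge. This copy of $F$ is called the \textit{core}. The definition is due to Gerbner and Palmer \cite{gp1}. We write $\ex_r(n,\Berge F)$ for the maximum number of hyperedges in an $r$-uniform Berge-$F$-free hypergraph on $n$ vertices, and $\ex(n,F)$ for the Tur\'an number of $F$. Hypergraphs have no repeated hyperedges. Unless we say otherwise, $F$ and $r$ are fixed and $n$ tends to infinity.

As for graphs, the basic case is the clique $K_k$. For $r<k$ and large $n$, the balanced complete $(k-1)$-partite $r$-uniform hypergraph is extremal by a theorem of Pikhurko \cite{pik}, which sharpens a result of Mubayi \cite{mub}. See \cite{masha,gyarfas,gmp} for small $n$. For $r\ge k$ this hypergraph is empty, and the problem changes its character. Gerbner and Palmer \cite{gp1} showed that $\ex_r(n,\Berge F)\le \ex(n,F)$ whenever $r\ge |V(F)|$. Hence the question in this range is the coefficient of $n^2$. It was first answered for the triangle.

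\begin{thm}[Gy\H ori \cite{gyori}]
If $r\in\{3,4\}$, then $\ex_r(n,\Berge K_3)=\frac{n^2}{8(r-2)}+o(n^2)$.
\end{thm}

Ghosh, Gy\H ori, Nagy-Gy\"orgy, Paulos, Xiao and Zamora \cite{ggnpxz} extended the 3-uniform case to books, and Gerbner \cite{book,gerb} found the coefficient for books and fans in every uniformity. For larger cliques, the following is known about the order of magnitude.

\begin{thm}[Gr\'osz, Methuku and Tompkins \cite{GMT}]
If $k\le r\le (k-1)^2$, then $\ex_r(n,\Berge K_k)=\Theta(n^2)$. If $r$ is at least the Ramsey number $R(K_k,K_k-e)$, then $\ex_r(n,\Berge K_k)=o(n^2)$.
\end{thm}

Their construction blows up the vertices of a linear hypergraph. Each of its hyperedges contains at least $r-1$ pairs that lie in no other hyperedge, so already for $r=k$ it misses the upper bound $\ex(n,K_k)$ by a factor of order at least $k$. As far as we know, no positive coefficient has been determined for any $r\ge k\ge 4$. We determine it exactly when $r=k$.

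\begin{thm}\label{kuni}
If $k\ge 4$, then
\[\ex_k(n,\Berge K_k)=\frac{k(k-3)}{2(k-1)^2}\,n^2+o(n^2).\]
\end{thm}

For example, $\ex_4(n,\Berge K_4)=2n^2/9+o(n^2)$. In larger uniformity we determine the coefficient up to a factor that tends to 1 as $k$ grows, and we identify the range of $r$ in which the formula holds.

\begin{thm}\label{runi}
\textbf{(i)} For every $\varepsilon>0$ there is a $c>0$ such that if $2\le k\le r\le e^{ck}$ and $n$ is large enough, then
\[(1-\varepsilon)\frac{\binom k2}{\binom r2}\binom n2\le \ex_r(n,\Berge K_k)\le \frac{\binom k2}{\binom r2}\binom n2.\]

\textbf{(ii)} For every $c>0$ there are $\varepsilon>0$ and $k_0$ such that if $k\ge k_0$, $r\ge e^{ck}$ and $n$ is large enough, then $\ex_r(n,\Berge K_k)\le (1-\varepsilon)\binom k2\binom n2/\binom r2$.
\end{thm}

The first part is a special case of our main result. A graph $F$ is \textit{$\gamma$-cut-dense} if for every partition $V(F)=A\cup B$ there are at least $\gamma|A||B|$ edges between $A$ and $B$. We denote the independence number of $F$ by $\alpha(F)$.

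\begin{thm}\label{main}
For all $\gamma,\varepsilon>0$ there is a $c>0$ with the following property. If $F$ is a $\gamma$-cut-dense graph on $k\ge 2$ vertices, $k\le r\le e^{ck/\alpha(F)}$ and $n$ is large enough, then
\begin{equation}\label{formula}
(1-\varepsilon)\frac{|E(F)|}{\binom r2}\binom n2\le \ex_r(n,\Berge F)\le \frac{|E(F)|}{\binom r2}\binom n2.
\end{equation}
\end{thm}

\begin{cor}\label{almost}
For every $\varepsilon>0$ there is a $c>0$ such that, as $k\to\infty$, almost every graph $F$ on $k$ vertices satisfies \eqref{formula} for all $k\le r\le e^{ck/\ln k}$ and all $n$ large enough.
\end{cor}

The right side of \eqref{formula} is the size of an $r$-uniform design that covers every pair $|E(F)|$ times. In such a design every copy of $F$ is the core of a Berge-$F$. Theorem \ref{main} says that a hypergraph of almost the same size can have no Berge-$F$ at all.

Both of our constructions first produce a hypergraph in which each copy of $F$ among the covered pairs has many edges that lie in one hyperedge and in no other. This hyperedge can then be repeated many times without creating a Berge-$F$, and a few new vertices make the repetitions distinct. Section 2 collects the lemmas. Section 3 gives the two constructions and proves the theorems. Section 4 discusses the hypotheses and some open questions.

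\section{Preliminaries}

We use the following standard results. The removal lemma \cite{efr} says that an $n$-vertex graph with $o(n^k)$ copies of $K_k$ can be made $K_k$-free by deleting $o(n^2)$ edges. The Erd\H os--Szekeres bound \cite{es} gives $R(K_k,K_a)\le\binom{k+a}{a}$. Hoeffding's inequality \cite{hoef} says that if independent random variables take their values in intervals of lengths $c_1,c_2,\dots$, then their sum exceeds its mean by at least $x$ with probability at most $\exp(-2x^2/\sum c_i^2)$.

\smallskip

The \textit{shadow graph} $G$ of a hypergraph $\cH$ consists of the pairs contained in some hyperedge. For $e\in E(G)$, let $\mu(e)$ be the number of hyperedges containing $e$, and let $w(e)=1/\mu(e)$ be the \textit{weight} of $e$. The weight of a set of edges is the sum of their weights, and $w(h)$ is the weight of the set of all pairs inside the hyperedge $h$. Then
\begin{equation}\label{sum}
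\sum_{h\in\cH}w(h)=|E(G)|.
\end{equation}

A set $E'\subset E(G)$ is \textit{deficient} if fewer than $|E'|$ hyperedges contain an edge of $E'$. By Hall's theorem, a copy of $F$ in $G$ is the core of a Berge-$F$ if and only if it has no deficient set of edges. If $E'$ is deficient, then $1\le\mu(e)\le |E'|-1$ for each $e\in E'$, hence
\begin{equation}\label{def}
w(E')\ge \frac{|E'|}{|E'|-1}>1.
\end{equation}

The next proposition is a quantitative form of an $O(n^2)$ bound of English, Gerbner, Methuku and Palmer \cite{egmp}.

\begin{proposition}\label{upper}
Let $F$ be a graph with at least one edge. If $\cH$ is an $n$-vertex Berge-$F$-free hypergraph whose hyperedges have size at least $|V(F)|$, then
\[\sum_{h\in\cH}\binom{|h|}{2}\le |E(F)|\binom n2.\]
\end{proposition}

\begin{proof}
Place $F$ into a hyperedge $h$ by a uniformly random injection. The expected weight of this copy is $w(h)|E(F)|/\binom{|h|}{2}$. The copy always contains a deficient set, so this expectation exceeds 1 by \eqref{def}. Now sum over $h$ and use \eqref{sum}.
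\end{proof}

The following lemma is from \cite{GMT}. We include its short proof.

\begin{lemma}\label{remo}
Let $r\ge k\ge 3$ and let $\cH$ be an $r$-uniform $n$-vertex Berge-$K_k$-free hypergraph. Then some set of $o(n^2)$ edges of the shadow graph meets every copy of $K_k$ in the shadow graph.
\end{lemma}

\begin{proof}
Every $K_k$ in the shadow graph has two edges, and therefore three vertices, in a common hyperedge. There are $O(n^2)$ hyperedges by Proposition \ref{upper}. Thus there are $O(n^{k-1})$ copies of $K_k$, and the removal lemma applies.
\end{proof}

For the first construction we need a weak form of the Gilbert--Varshamov bound.

\begin{lemma}\label{code}
Let $p$ be a fixed prime and $d\to\infty$. There is a subspace $C$ of $\Z_p^d$ with $2^{o(d)}$ cosets such that every nonzero vector of $C$ has more than $20d^{2/3}$ nonzero coordinates.
\end{lemma}

\begin{proof}
Take a maximal subspace with the second property. By maximality, every coset contains a vector with at most $20d^{2/3}$ nonzero coordinates. There are at most $(dp)^{20d^{2/3}}=2^{o(d)}$ such vectors.
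\end{proof}

The second construction is based on a red-blue coloring of the pairs of $[r-1]=\{1,\dots,r-1\}$. Every such coloring can be represented by commuting and anticommuting matrices. This is well known, and the tensor products below go back to Jordan and Wigner \cite{jw}.

\begin{lemma}\label{proj}
Let the pairs of $[r-1]$ be colored red and blue, let $q$ be an odd prime, and put $N=2^{r-2}$ and $V=\Z_q^{2N}$. There are linear maps $P_1,\dots,P_{r-1}:V\to V$ of rank $N$ such that $P_iP_j=P_jP_i$ if $ij$ is blue, and $\ker P_i\cap\ker P_j=\{0\}$ if $ij$ is red.
\end{lemma}

\begin{proof}
Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, so that $X^2=Y^2=I$ and $XY=-YX$. Let $M_i$ be the tensor product of $r-1$ matrices, where the $j$th factor is $X$ if $j=i$, is $Y$ if $j<i$ and $ij$ is red, and is $I$ otherwise. For $j<i$, the factors of $M_i$ and $M_j$ commute in every position except possibly the $j$th. Hence $M_i$ and $M_j$ commute if $ij$ is blue and anticommute if $ij$ is red.

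We have $M_i^2=I$, and conjugating by $Y$ in the $i$th position turns $M_i$ into $-M_i$. Thus both eigenspaces of $M_i$ have dimension $N$, and $P_i=(I+M_i)/2$ has rank $N$. The claim about blue pairs is clear. If $ij$ is red and $P_iv=P_jv=0$, then $M_iv=M_jv=-v$. Therefore $v=M_iM_jv=-M_jM_iv=-v$, so $v=0$.
\end{proof}

We need a coloring that looks random on every image of $F$ with small fibers. There are too many such images for a direct union bound, so we reduce their number by sampling. This technique comes from work on dense optimization problems \cite{akk,ggr}.

\begin{lemma}\label{color}
For all $0<\rho,\eta<1$ there is a $c>0$ with the following property. Let $F$ be a graph on $k\ge 2$ vertices, and let $a\ge 1$ and $r\ge k$ be integers with $a\ln r\le ck$. Then the pairs of $[r-1]$ have a red-blue coloring for which the following holds.

Let $J$ be $F$ or the complete graph on $V(F)$. Let $U\subset V(F)$, let $f:U\to[r-1]$ take no value more than $a$ times, and let $A,B\subset U$. If there are $T$ ordered pairs $(x,y)\in A\times B$ with $xy\in E(J)$, then the number of those for which $f(x)f(y)$ is a blue pair differs from $\rho T$ by at most $\eta k^2$.
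\end{lemma}

\begin{proof}
Put $\theta=\eta/6$, $c=\theta^3/15$ and $s=\lceil 2\theta^{-2}\ln r\rceil\le 3\theta^{-2}\ln r$. Color each pair blue with probability $\rho$ and red otherwise, independently. For $i,j\in[r-1]$, let $\xi(i,j)=1-\rho$ if $ij$ is a blue pair and $\xi(i,j)=-\rho$ otherwise. Let $\xi(i,j)=0$ if $i=0$ or $j=0$.

A \textit{placement} is a map $V(F)\to\{0,\dots,r-1\}$ that takes no nonzero value more than $a$ times. Fix $J$, and for placements $f,g$ let
\[D(f,g)=\sum_{(x,y):\ xy\in E(J)}\xi(f(x),g(y)).\]
The difference in the statement is of this form: restrict $f$ to $A$ and to $B$, and extend both restrictions by zeros. We show that with probability more than $3/4$ we have $D(f,g)\le\eta k^2$ for all placements. The same argument applies with $-\xi$ in place of $\xi$, and there are two choices of $J$, so this will prove the lemma.

A \textit{sample} is a sequence $\sigma$ of $s$ pairs $(x_t,i_t)\in V(F)\times\{0,\dots,r-1\}$. Put
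\[D_\sigma(g)=\frac ks\sum_{t=1}^s\ \sum_{y:\ x_ty\in E(J)}\xi(i_t,g(y)).\]
We claim that for every coloring and every placement $f$ there is a sample $\sigma$ such that $|D_\sigma(g)-D(f,g)|\le\theta k^2$ for all $g$. Choose the $x_t$ uniformly and independently, and let $i_t=f(x_t)$. Fix $y\in V(F)$ and $j\in\{0,\dots,r-1\}$. The variables $\mathbf 1[x_ty\in E(J)]\,\xi(i_t,j)$ lie in an interval of length 1. So their average differs from its mean by more than $\theta$ with probability at most $2e^{-2s\theta^2}\le 2r^{-4}$. There are at most $r^2$ pairs $(y,j)$, hence for some $\sigma$ this happens for none of them. Summing over $y$ with $j=g(y)$ proves the claim.

Let $g_\sigma$ be the placement that maximizes $D_\sigma$, with ties broken by a fixed order. By the claim, for every $f$ there is a $\sigma$ such that $D(f,g)\le D(f,g_\sigma)+2\theta k^2$ for all $g$. Since $D$ is symmetric, we can apply this once more with $g_\sigma$ in the role of $f$. We obtain
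\begin{equation}\label{samples}
\max_{f,g}D(f,g)\le\max_{\sigma,\tau}D(g_\sigma,g_\tau)+4\theta k^2.
\end{equation}

Now fix two samples $\sigma,\tau$, and let $I$ be the set of the at most $2s$ nonzero indices that occur in them. Reveal the colors of the pairs meeting $I$. This determines $g_\sigma$ and $g_\tau$. The number of terms of $D(g_\sigma,g_\tau)$ with $g_\sigma(x)\in I$, with $g_\tau(y)\in I$, or with $g_\sigma(x)=g_\tau(y)\ne0$ is at most $(4s+1)ak\le 15\theta^{-2}ak\ln r\le\theta k^2$. The other terms add up to $\sum c_{ij}\xi(i,j)$, where the sum runs over the unrevealed pairs, $0\le c_{ij}\le 2a^2$ and $\sum c_{ij}\le k^2$. This sum has mean 0, so it exceeds $\theta k^2$ with probability at most
\[\exp(-\theta^2k^2/a^2)\le\exp(-225\,\theta^{-4}\ln^2r).\]
There are at most $r^{4s}\le\exp(12\,\theta^{-2}\ln^2 r)$ pairs of samples. Hence with probability more than $3/4$, we have $D(g_\sigma,g_\tau)\le 2\theta k^2$ for all of them. Together with \eqref{samples}, this gives the bound $6\theta k^2=\eta k^2$.
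\end{proof}

\section{Proofs}

We begin with the two constructions. \textbf{Construction 1} gives the lower bound in Theorem \ref{kuni}. It uses the convexity idea of Behrend \cite{beh}. It is close in spirit to the graphs of Fox and Loh \cite{fl} and of Alon, Moitra and Sudakov \cite{ams}, and the latter also use linear codes.

Let $k\ge 4$, $s=k-1$ and $b=\binom s2$, and fix a prime $p>3^s$. Given a large $n$, let $d$ be the largest integer with $2sdp^d\le n$, and let $t$ be the largest prime with $s(t+1)p^d\le n$. Then $t=\Theta(d)$, and $stp^d=(1-o(1))n$ by the prime number theorem. Let $V_1,\dots,V_s$ be disjoint copies of the group $\Gamma=\Z_p^d\times\Z_t$.

A \textit{line} is a sequence $(x_1,\dots,x_s)\in V_1\times\dots\times V_s$ of the form $x_j=u+jv$ with $u,v\in\Gamma$. Equivalently, $x_i-2x_{i+1}+x_{i+2}=0$ for all $i\le s-2$. There are $|\Gamma|^2$ lines. Since $p,t>s$, any two vertices from different parts lie on exactly one line.

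For $x\in\Gamma$, let $\bar x\in\Z^d$ be the representative of its first component with all coordinates in $(-p/2,p/2)$. A line is \textit{good} if $|\langle\bar x_i,\bar x_j\rangle|\le d^{2/3}$ for all $i\ne j$. On a uniformly random line, $x_i$ and $x_j$ are independent and uniform, so $\langle\bar x_i,\bar x_j\rangle$ has mean 0 and variance at most $dp^4$. By Chebyshev's inequality, there are $(1-o(1))|\Gamma|^2$ good lines.

Let $C$ be given by Lemma \ref{code}. The \textit{type} of a line consists of the following data, where $i\le s-2$ and $j\le s$:
\begin{itemize}
\item the integer vectors $\Delta_i=\bar x_i-2\bar x_{i+1}+\bar x_{i+2}$,
\item the numbers $\|\bar x_j\|^2$ and $\langle\bar x_j,\Delta_i\rangle$,
\item the cosets of the subgroup $C\times\{0\}$ that contain the $x_j$.
\end{itemize}
The coordinates of $\Delta_i$ are divisible by $p$ and have absolute value less than $2p$, so $\Delta_i\in\{-p,0,p\}^d$. Thus the number of types is at most $3^{(s-2)d}d^{O(1)}(t\,2^{o(d)})^s=o(p^d)$.

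For every type we take $b-1$ new vertices. We obtain the hyperedges of Construction 1 by adding to a good line, in all $b-1$ ways, one of the new vertices belonging to its type. This $k$-uniform hypergraph has at most $n$ vertices, and its number of hyperedges is
\[(1-o(1))(b-1)|\Gamma|^2=\frac{b-1}{s^2}n^2+o(n^2)=\frac{k(k-3)}{2(k-1)^2}n^2+o(n^2).\]

\begin{proposition}\label{free1}
Construction 1 is Berge-$K_k$-free.
\end{proposition}

\begin{proof}
Each $V_j$ is independent in the shadow graph, and so is the set of new vertices. Therefore a $K_k$ in the shadow graph consists of a new vertex $z$ and vertices $y_j\in V_j$ for $j\le s$. We show that $(y_1,\dots,y_s)$ is a line.

Fix a good line $(x_1,\dots,x_s)$ whose type is the one that $z$ belongs to. Since $y_j$ is adjacent to $z$, it lies on some good line of the same type. Hence for all $i$ and $j$,
\[\|\bar y_j\|^2=\|\bar x_j\|^2,\qquad\langle\bar y_j,\Delta_i\rangle=\langle\bar x_j,\Delta_i\rangle,\qquad y_j-x_j\in C\times\{0\}.\]
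Let $\zeta=\bar y_i-2\bar y_{i+1}+\bar y_{i+2}-\Delta_i$. Expand $\|\zeta\|^2$, and compare it with the same expansion for the $x_j$, whose value is 0. The two agree except for the terms
\[-4\langle\bar y_i,\bar y_{i+1}\rangle+2\langle\bar y_i,\bar y_{i+2}\rangle-4\langle\bar y_{i+1},\bar y_{i+2}\rangle\]
and their counterparts. Any two of the $y_j$ lie on a good line, so all six inner products have absolute value at most $d^{2/3}$. It follows that $\|\zeta\|^2\le 20d^{2/3}$, and the integer vector $\zeta$ has at most $20d^{2/3}$ nonzero coordinates.

On the other hand, $y_i-2y_{i+1}+y_{i+2}$ belongs to $C\times\{0\}$, and its first component is $\zeta$ modulo $p$. By the choice of $C$, it is zero. Thus $(y_1,\dots,y_s)$ is a line. No other line contains two of its vertices, so its $b$ pairs are covered by at most $b-1$ hyperedges. They form a deficient set.
\end{proof}

\textbf{Construction 2} gives the lower bound in Theorem \ref{main}. It depends on an odd prime $q$, a positive integer $\ell$, and a red-blue coloring of the pairs of $[r-1]$ with at least one red pair. Take $V$, $N$ and the maps $P_i$ from Lemma \ref{proj}. Let $V_i$ be a copy of the image of $P_i$, with $V_1,\dots,V_{r-1}$ disjoint, and let $Z$ be a set of $\ell$ further vertices. For $v\in V$, let $h_v$ be the $(r-1)$-set that contains the vertex $P_iv$ of $V_i$ for each $i$. The hyperedges of Construction 2 are the sets $h_v\cup\{z\}$ with $v\in V$ and $z\in Z$.

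A pair of vertices $x\in V_i$, $y\in V_j$ with $i\ne j$ is called red or blue according to the color of $ij$.

\begin{proposition}\label{rigid}
Construction 2 has the following properties.

\textbf{(i)} Every red pair lies in $h_v$ for exactly one $v$, and hence in exactly $\ell$ hyperedges.

\textbf{(ii)} There are $(r-1)q^N+\ell$ vertices and $\ell q^{2N}$ hyperedges.

\textbf{(iii)} If $xy$ is a red pair in $h_v$, and $ux$ and $uy$ are blue edges of the shadow graph, then $u\in h_v$.
\end{proposition}

\begin{proof}
If $ij$ is red, then $v\mapsto(P_iv,P_jv)$ is injective by Lemma \ref{proj}. It is a bijection onto $V_i\times V_j$, since both sets have $q^{2N}$ elements. This proves \textbf{(i)}. It also shows that the sets $h_v$ are distinct, which gives \textbf{(ii)}.

For \textbf{(iii)}, let $x\in V_i$, $y\in V_j$ and $u\in V_l$. As $ux$ is an edge of the shadow graph, we have $u=P_lv'$ and $x=P_iv'$ for some $v'$. The maps $P_i$ and $P_l$ commute and $x=P_iv$, so
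\[P_iu=P_lP_iv'=P_lP_iv=P_iP_lv.\]
In the same way $P_ju=P_jP_lv$. Hence $u-P_lv\in\ker P_i\cap\ker P_j=\{0\}$.
\end{proof}

We prove the main theorem first. The idea is to start from one red pair in a copy of $F$ and to apply \textbf{(iii)} repeatedly, until almost the whole copy is forced into a single set $h_v$.

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Proposition \ref{upper}. For the lower bound we may assume $\gamma\le 1$ and $\varepsilon<1$. Put
\[\rho=\varepsilon/8,\qquad\delta=\gamma\varepsilon/64,\qquad\beta=2\delta^5,\qquad\eta=\beta^2/8,\]
and note that $\rho\gamma=8\delta$. Let $c$ be the smaller of $\eta/2$ and the constant of Lemma \ref{color}. Write $m=|E(F)|$ and $\alpha=\alpha(F)$. From $\alpha\ln r\le ck$ we get $\alpha\le\eta k$, and in particular $k\ge1/\eta$. Every degree in $F$ is at least $\gamma(k-1)$, so $m\ge\gamma k^2/4>4/\varepsilon$.

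Take the coloring of Lemma \ref{color} with $a=\alpha$. It has a red pair, as one sees by applying the lemma to the complete graph and an injective map on $k-1$ vertices. Consider Construction 2 with this coloring, with $\ell=\lceil(1-\varepsilon/2)m\rceil$, and with the largest prime $q$ such that $(r-1)q^N+\ell\le n$. By the prime number theorem, it has $(1-o(1))\ell n^2/(r-1)^2$ hyperedges. For large $n$ this is at least $(1-\varepsilon)m\binom n2/\binom r2$. It remains to show that the hypergraph is Berge-$F$-free.

Consider a copy of $F$ in the shadow graph, and identify it with $F$. Let $U=V(F)\setminus Z$, and let $f(x)=i$ for $x\in U\cap V_i$. The sets $Z,V_1,\dots,V_{r-1}$ are independent in the shadow graph. Thus $U$ misses at most $\alpha$ vertices of $F$, and $f$ takes no value more than $\alpha$ times. So Lemma \ref{color} applies to $f$. By a \textit{blue neighbor} of a vertex we mean a vertex joined to it by a blue edge of $F$.

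We first observe that every $A\subset U$ with $|A|\ge\beta k$ contains at least $|A|^2/4$ red pairs. Indeed, at most $\alpha|A|\le\eta k^2$ ordered pairs in $A\times A$ have equal images under $f$, and at most $\rho|A|^2+\eta k^2$ are blue. Since $\rho\le 1/8$ and $2\eta k^2\le|A|^2/4$, at least $|A|^2/2$ ordered pairs are red.

Next we find a red pair with many common blue neighbors. The degree sum of $F[U]$ is at least $2m-2\alpha k\ge(\gamma/2-2\eta)k^2$. By Lemma \ref{color}, the blue degree sum is at least $(4\delta-3\eta)k^2\ge 2\delta k^2$. Hence at least $\delta k$ vertices have at least $\delta k$ blue neighbors. By the observation, the blue neighborhood of each of them contains at least $\delta^2k^2/4$ red pairs. There are fewer than $k^2/2$ pairs in $U$, so some red pair has at least $\delta^3k/2$ common blue neighbors.

Let $h_v$ contain this red pair, and put $S=U\cap h_v$. By \textbf{(iii)} of Proposition \ref{rigid}, $S$ contains all these common blue neighbors, so $|S|\ge\delta^3k/2$. Moreover, every $u\in U\setminus S$ has fewer than $\beta k$ blue neighbors in $S$. Otherwise these neighbors would contain a red pair, and \textbf{(iii)} would give $u\in S$. Thus at most $\beta k^2$ blue edges of $F$ join $S$ to $U\setminus S$.

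Suppose that $|S|\le(1-\delta)k$. As $F$ is $\gamma$-cut-dense, at least $\gamma\delta^4k^2/2-\alpha k$ edges of $F$ join $S$ to $U\setminus S$. By Lemma \ref{color}, at least $(4\delta^5-2\eta)k^2>\beta k^2$ of them are blue, a contradiction. Therefore $|S|>(1-\delta)k$.

Now at most $\delta k^2$ edges of $F$ have an endpoint outside $S$. By Lemma \ref{color}, at most $\rho m+\eta k^2$ edges of $F$ are blue. So the number of red edges of $F$ inside $S$ is at least
\[m-\rho m-2\delta k^2\ge(1-\rho-8\delta/\gamma)m=(1-\varepsilon/4)m>\ell.\]
By \textbf{(i)} of Proposition \ref{rigid}, the only hyperedges containing any of these edges are the $\ell$ sets $h_v\cup\{z\}$. Hence they form a deficient set, and our copy of $F$ is not the core of a Berge-$F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
Let $F$ be the random graph on $k$ vertices with edge probability $1/2$. With probability $1-o(1)$ we have $\alpha(F)\le 2\log_2k$. By Hoeffding's inequality, a cut with parts of sizes $j\le k/2$ and $k-j$ has fewer than $j(k-j)/3$ edges with probability at most $e^{-jk/36}$. Since $\sum_{j\ge1}k^je^{-jk/36}=o(1)$, the graph $F$ is $\frac13$-cut-dense with probability $1-o(1)$. Now apply Theorem \ref{main}.
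\end{proof}

The two remaining upper bounds come from sharper estimates on the weight of a hyperedge.

\begin{proof}[Proof of Theorem \ref{kuni}]
The lower bound follows from Proposition \ref{free1}. Let $\cH$ be a $k$-uniform $n$-vertex Berge-$K_k$-free hypergraph with shadow graph $G$. As before, let $s=k-1$ and $b=\binom s2\ge 3$. We claim that $w(h)\ge b/(b-1)$ for every hyperedge $h$.

The pairs inside $h$ form a $K_k$, so they contain a deficient set $E'$. Let $j=|E'|$. If $j\le b$, then the claim follows from \eqref{def}. Assume that $j\ge b+1$. Apart from $h$, at most $j-2$ hyperedges contain an edge of $E'$. Each of them shares at most $k-1$ vertices with $h$, and so it contains at most $b$ edges of $E'$. Hence $\sum_{e\in E'}\mu(e)\le j+(j-2)b$, and the Cauchy--Schwarz inequality gives
\[w(h)\ge\frac{j^2}{j+(j-2)b}.\]
This is at least $b/(b-1)$ if and only if $(b-1)j^2-b(b+1)j+2b^2\ge0$. At $j=b+1$ the left side equals $b^2-2b-1>0$. For $j\ge b+1$ its derivative is at least $(b+1)(b-2)>0$. This proves the claim.

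By Lemma \ref{remo} and Tur\'an's theorem, $|E(G)|\le\frac{s-1}{2s}n^2+o(n^2)$. Then \eqref{sum} yields
\[|\cH|\le\frac{b-1}{b}\cdot\frac{s-1}{2s}n^2+o(n^2)=\frac{b-1}{s^2}n^2+o(n^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{runi}]
Part \textbf{(i)} is the case $\gamma=\alpha(F)=1$ of Theorem \ref{main}.

For \textbf{(ii)}, choose $0<\lambda<1/2$ with $\lambda\ln(2e/\lambda)<c/4$. Let $k$ be large in terms of $c$ and $\lambda$, and put $a=\lceil\lambda k\rceil$. Then
\[R:=R(K_k,K_a)\le(2e/\lambda)^a\le e^{ck/2}\le\sqrt r.\]
Let $\cH$ be an $r$-uniform $n$-vertex Berge-$K_k$-free hypergraph, and call an edge $e$ of its shadow graph \textit{light} if $\mu(e)<\binom k2$. A hyperedge that contains a light $K_k$ contains a light edge of the set given by Lemma \ref{remo}. Hence there are only $o(n^2)$ such hyperedges.

Let $h$ be any other hyperedge. Every $R$ vertices of $h$ contain an $a$-set without light edges. Thus we can greedily choose disjoint $a$-sets $A_1,\dots,A_L\subset h$ without light edges such that $La\ge r-R$. Call a pair \textit{crossing} if it joins two different sets $A_i$. Let $T$ consist of a uniformly random $A_i$ and a uniformly random $(k-a)$-subset of the union of the other sets. By symmetry, all the $\binom L2a^2$ crossing pairs lie in $T$ with the same probability. This probability is at most $\left(\binom k2-\binom a2\right)/\left(\binom L2a^2\right)$.

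The $k$-set $T$ always contains a deficient set. Its edges are light, and therefore crossing. So the crossing pairs in $T$ have weight more than 1 by \eqref{def}. Taking expectations, we obtain for large $k$ that
\[w(h)\ge\frac{\binom L2a^2}{\binom k2-\binom a2}\ge\frac{(r-R-a)^2/2}{\binom k2-\binom a2}\ge\frac{\binom r2}{(1-\lambda^2/2)\binom k2}.\]
By \eqref{sum}, we have $|\cH|\le(1-\lambda^2/2)\binom k2\binom n2/\binom r2+o(n^2)$. Thus \textbf{(ii)} holds with $\varepsilon=\lambda^2/4$.
\end{proof}

\section{Concluding remarks}

Neither assumption on $F$ can simply be dropped from Theorem \ref{main}. The complete bipartite graph $K_{j,j}$ is $\frac12$-cut-dense, but $\ex_r(n,\Berge K_{j,j})\le\ex(n,K_{j,j})=o(n^2)$ for $r\ge 2j$.

For an example with small independence number, let $F$ be the disjoint union of two copies of $K_j$, and let $r\ge 2j$. If a Berge-$F$-free hypergraph contains a Berge-$K_j$, then remove its $\binom j2$ hyperedges, and delete its $j$ core vertices from all other hyperedges. What remains is Berge-$K_j$-free. The proof of Proposition \ref{upper} allows repeated hyperedges, so $\ex_r(n,\Berge F)\le\binom j2\binom n2/\binom{r-j}2+\binom j2$. When $r$ is much larger than $j$, this is about half of the value in \eqref{formula}.

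\smallskip

The range of uniformities in Corollary \ref{almost} is close to optimal. Gerbner \cite{gerb} proved that $\ex_r(n,\Berge F)=o(n^2)$ if $r\ge R(K_{\chi(F)},F-e)$. Almost all graphs on $k$ vertices have chromatic number $O(k/\ln k)$. For them, this Ramsey number is $\exp(O(k\ln\ln k/\ln k))$ by the Erd\H os--Szekeres bound.

\smallskip

English, Gerbner, Methuku and Palmer \cite{egmp} showed that $\sum_{h\in\cH}|h|^2=O(n^2)$ if $\cH$ is Berge-$F$-free and its hyperedges have size at least $|V(F)|$. Proposition \ref{upper} gives an explicit constant for the weight $\binom{|h|}{2}$. By Theorem \ref{main}, this constant is asymptotically best possible for cliques and for almost all graphs.

\smallskip

For fixed $r>k\ge4$ in the quadratic range, we have not found the exact coefficient of $n^2$ in $\ex_r(n,\Berge K_k)$, and we do not know whether $\ex_r(n,\Berge K_k)/n^2$ always converges. The first open case is $r=5$, $k=4$. It would also be interesting to decide whether \eqref{formula} holds for sparse expanders of large chromatic number. Our argument does not reach them, because it starts from a pair of vertices with linearly many common neighbors.

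\end{document}
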